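\documentclass[twocolumn,pra,amssymb,amsmath,floatfix]{revtex4}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}

\begin{document}

\title{Fidelity freeze beyond linear response and stretched-exponential decay in two-mode Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the fidelity of an $n$-particle coherent state in the two-mode Bose-Hubbard model with one- and two-particle tunneling, for large $n$, without expanding in the tunneling energies $J_r$ and with controlled errors. When $J_rn^r$ is small compared with the on-site interaction $U$, we prove the linear-response law $1-F_{\rm Fr}\sim J_r^2n^{2r-1/2}$ for the freeze and find its coefficient. For $U\ll J_rn^r\ll U\sqrt n$ this law fails and is replaced by $1-F_{\rm Fr}\sim J_rn^{r-1/2}$, again with an explicit coefficient. The singularities that linear response predicts at degeneracies are resolved into Rabi oscillations of amplitude $\sim n^{-1/2}$. After the freeze, the fidelity of a balanced state decays as $\exp(-\sqrt{t/t_*})$, with $\hbar U/t_*=2J_1^2n+J_2^2n^3/8$. This decay probes two-particle exchange through a signal of order one, which depends neither on the relative phase nor on the presence of degeneracies.
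\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate in a double well is described by the two-mode Bose-Hubbard model when only the lowest orbital of each well matters~\cite{Milburn,Leggett,Gati}. Two-mode condensates display Josephson oscillations and self-trapping~\cite{Albiez}, and they are the basis of interferometry with interacting atoms~\cite{Gross}. Besides the tunneling of single atoms, the microscopic derivation of the model produces a term that moves two atoms at once~\cite{Ananikian,Liang}. This term is small, so its detection requires a sensitive observable. A natural candidate is the fidelity, or Loschmidt echo~\cite{Peres,Gorin}.

Prosen and \v{Z}nidari\v{c} showed that a perturbation with zero time average makes the fidelity settle on a long plateau, the freeze~\cite{PZ}. They derived semiclassical formulas for the plateau and for the later decay, which is Gaussian for coherent states away from resonances. Benet, Hern\'andez-Quiroz and Seligman studied the freeze for two-level bosonic random ensembles~\cite{BHS}. Benet, Espitia and Sahag\'un then proposed it as a probe of two-particle exchange~\cite{BES}. From second-order perturbation theory for a non-degenerate spectrum they estimated that $r$-particle tunneling gives $1-F_{\rm Fr}\sim J_r^2n^{2r-1/2}$. They checked the exponents numerically and found singular peaks at degeneracies. The coefficient of this law, its range of validity, the height of the peaks and the form of the eventual decay were left open.

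The difficulty is that a balanced coherent state sits on a resonance, where the unperturbed frequency vanishes. The semiclassical formulas of Ref.~\cite{PZ} are singular there. The closest rigorous work we know is that of Rivi\`ere and Uebersch\"ar~\cite{RU}, who computed the limiting echo for states near resonances of a flat torus. Their result concerns times of the order of the inverse perturbation, and does not give the size of $1-F$ when it tends to zero. Here we determine that size, and we follow the fidelity until it has decayed.

The paper proceeds as follows. In Sect.~\ref{sect:freeze} we reduce the problem to a rotor and obtain a formula for the fidelity that contains all orders in the tunneling and holds through the degeneracies, Eq.~(\ref{eq:main1}). In Sect.~\ref{sect:long} we obtain a closed expression for strong tunneling or long times, Eq.~(\ref{eq:main2}). In Sect.~\ref{sect:scaling} we deduce from them the scaling laws of the freeze, the shape of the peaks and the stretched-exponential decay. Section~\ref{sect:concl} collects the results and states their limitations.

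\section{Fidelity freeze beyond linear response}
\label{sect:freeze}

As in Ref.~\cite{BES}, the Hamiltonian is $\hat H=\hat H_0+\hat V$, with
\begin{align}
\hat H_0&=\sum_{i=1,2}\Big[\epsilon_i\hat n_i+\frac U2\hat n_i(\hat n_i-1)\Big],\\
\hat V&=-J_1\hat b_1^\dagger\hat b_2-\frac{J_2}{2}(\hat b_1^\dagger)^2\hat b_2^2+{\rm h.c.}
\end{align}
Here $U>0$, and $J_1,J_2\ge0$ are not both zero. We set $\hbar=U=1$. Let $|\mu\rangle$ be the Fock state with $\mu$ of the $n$ particles in the first mode. The initial state is the coherent state with mean populations $n_1$ and $n_2=n-n_1$,
\begin{equation}
|\Psi_0\rangle=\sum_\mu\Big[\binom n\mu\frac{n_1^\mu n_2^{n-\mu}}{n^n}\Big]^{1/2}\rme^{\rmi(n-\mu)\phi}|\mu\rangle ,
\end{equation}
and the fidelity at time $t\ge0$ is
\begin{equation}
F(t)=|\langle\Psi_0|\rme^{\rmi\hat H_0t}\rme^{-\rmi\hat Ht}|\Psi_0\rangle|^2 .
\end{equation}
In terms of $u=(\rme^{\rmi\hat H_0t}\rme^{-\rmi\hat Ht}-1)\Psi_0$, unitarity gives
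\begin{equation}
\label{eq:u}
1-F=\|u\|^2-|\langle\Psi_0|u\rangle|^2 .
\end{equation}

Up to a constant, the unperturbed energies are $(\mu-\mu_*)^2$, where $\mu_*=(n+\Delta\epsilon)/2$ and $\Delta\epsilon=\epsilon_2-\epsilon_1$. We label the states by $p=\mu-\mu_*$ and write $\hat H_0=\hat P^2$. We let $p$ run over the whole lattice $\mathbb Z-\mu_*$, leaving the added states uncoupled.

A pair of states $(p,p+r)$, with $r=1,2$, will be called a bond. If $q=p+r/2$ is its midpoint, its energy difference is $2rq$ and its matrix element of $\hat V$ is $-v_r(q)$. With $N=(n+1)/2$ and $x=q+\Delta\epsilon/2$, the physical bonds have
\begin{align}
v_1&=J_1(N^2-x^2)^{1/2},\nonumber\\
v_2&=\frac{J_2}{2}\prod_\pm\big[N^2-(x\pm\tfrac12)^2\big]^{1/2}.
\label{eq:v}
\end{align}
Let $g_r$ be the value of $v_r$ on the bond of length $r$ with the smallest $|q|$, and let $g^2=g_1^2+g_2^2$. Of these two bonds, the one with smaller $|q|$ will be called central; ties are broken arbitrarily. The midpoints of all bonds form a lattice of spacing $1/2$, so every other bond has $|q|\ge1/4$.

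Throughout we assume that $n$ is large and that
\begin{equation}
\label{eq:hyp}
|n_1-n/2|,\ \ |\Delta\epsilon|,\ \ g\ \le\ K\sqrt n
\end{equation}
for some fixed $K$. Constants $C$, and those implied by $O(\cdot)$, depend only on $K$ unless we say otherwise. For vectors, $O(\cdot)$ refers to the norm. Up to factors $1+O(1/n)$,
\begin{equation}
g_1=J_1n/2,\qquad g_2=J_2n^2/8 .
\end{equation}

Apart from a global phase, $\langle p|\Psi_0\rangle=a_p\rme^{-\rmi p\phi}$, where $a_p^2$ is a binomial distribution with mean $p_0=n_1-\mu_*$. Therefore $a_p\le Cn^{-1/4}$ and $\|\hat P\Psi_0\|\le C\sqrt n$. Stirling's formula gives, for $|p|$ up to any fixed multiple of $\sqrt n$,
\begin{align}
a_p^2&=\rho(p)\,[1+O(n^{-1/2})],\nonumber\\
\rho(p)&=\sqrt{2/(\pi n)}\;\rme^{-2(p-p_0)^2/n}.
\label{eq:rho}
\end{align}

Our estimates rest on Duhamel's formula. Let $\hat A$ and $\hat B$ be self-adjoint and $\hat A\hat\Omega-\hat\Omega\hat B=\hat R$. Differentiating $\rme^{-\rmi\hat A(t-s)}\hat\Omega\rme^{-\rmi\hat Bs}$ with respect to $s$, we get
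\begin{equation}
\label{eq:duh}
\|(\rme^{-\rmi\hat At}\hat\Omega-\hat\Omega\rme^{-\rmi\hat Bt})\xi\|\le\int_0^t\|\hat R\rme^{-\rmi\hat Bs}\xi\|\,\rmd s .
\end{equation}

We first compare $\hat H$ with the usual phase model~\cite{Leggett,Liang}, in which each $v_r(q)$ is replaced by $g_r$. Representing $|p\rangle$ by $\rme^{\rmi p\theta}/\sqrt{2\pi}$, this is the Whittaker-Hill rotor
\begin{equation}
\hat h=\hat P^2+\hat W,\quad W(\theta)=-2g_1\cos\theta-2g_2\cos2\theta .
\end{equation}
We denote its echo operator by $1+\hat Y$, and introduce an error parameter $\nu$:
\begin{equation}
\hat Y=\rme^{\rmi\hat P^2t}\rme^{-\rmi\hat ht}-1,\qquad \nu=g+g^2t .
\end{equation}
The difference $\hat V-\hat W$ vanishes on the central bond. On the others,
\[
|v_r(q)-g_r|\le Cg|q|(\sqrt n+|q|)/n^2 ,
\]
as follows by differentiating Eq.~(\ref{eq:v}) for $|q|\le n/4$ and from $v_r\le Cg$ elsewhere. Dividing these matrix elements by the energy differences $\pm2rq$ defines an operator $\hat X$ with $[\hat P^2,\hat X]=\hat V-\hat W$. It satisfies
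\[
\hat H(1-\hat X)-(1-\hat X)\hat h=\hat X\hat W-\hat V\hat X .
\]
For any $\xi$, both $\|\hat X\xi\|$ and $\|(\hat X\hat W-\hat V\hat X)\xi\|/g$ are at most $Cgn^{-2}\|(\sqrt n+|\hat P|)\xi\|$. Energy conservation gives $\|\hat P\rme^{-\rmi\hat hs}\Psi_0\|^2\le\|\hat P\Psi_0\|^2+2\|\hat W\|\le Cn$ for all $s$. Then Eq.~(\ref{eq:duh}) yields
\begin{equation}
\label{eq:rotor}
\|u-\hat Y\Psi_0\|\le C\nu n^{-3/2}.
\end{equation}

Next we show that $\hat Y$ acts mainly near $p=0$. Let $\hat W_c$ be the part of $\hat W$ on the central bond, $\hat h_c=\hat P^2+\hat W_c$, and $\hat Y_c=\rme^{\rmi\hat P^2t}\rme^{-\rmi\hat h_ct}-1$. Define $\hat X'$ as before by $[\hat P^2,\hat X']=\hat W-\hat W_c$, so that
\[
\hat h(1-\hat X')-(1-\hat X')\hat h_c=\hat X'\hat W_c-\hat W\hat X' .
\]
With the weight $w=(1+|\hat P|)^{-1}$ we have $\|\hat X'\xi\|\le Cg\|w\xi\|$, and the right-hand side above, applied to $\xi$, has norm at most $Cg^2\|w\xi\|$. Moreover $\|w\rme^{-\rmi\hat h_cs}\xi\|\le C\|w\xi\|$, because $\hat h_c$ mixes only two states, both with $|p|\le5/4$. Thus Eq.~(\ref{eq:duh}) gives
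\begin{equation}
\label{eq:YYc}
\|(\hat Y-\hat Y_c)\xi\|\le C\nu\|w\xi\| .
\end{equation}

By continuity, $\hat Y$ extends to every sequence with $\|w\xi\|<\infty$. One such sequence is the phase state $\chi_p=\rme^{-\rmi p\phi}$, a delta function at $\theta=\phi$. Hence
\begin{equation}
\label{eq:D}
D(t)=\|\hat Y\chi\|^2
\end{equation}
is finite. This is an instance of the smoothing known from studies of the Talbot effect~\cite{Talbot}. The function $D$ depends on $n$ only through $g_1$, $g_2$ and the fractional part of $\mu_*$.

The analogous quantity $D_c=\|\hat Y_c\chi\|^2$ is elementary. On the two central states $1+\hat Y_c$ is an SU(2) matrix, so $\hat Y_c^\dagger\hat Y_c=2-{\rm tr}(1+\hat Y_c)$ is a multiple of the identity, equal to $D_c/2$. If the central bond has length $r$ and midpoint $q_c$, the trace gives
\begin{equation}
\label{eq:Dc}
D_c=4\Big[1-\cos\omega t\cos\varpi t-\frac{\omega}{\varpi}\sin\omega t\sin\varpi t\Big],
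\end{equation}
with $\omega=rq_c$ and $\varpi=(\omega^2+g_r^2)^{1/2}$; for $g_r=0$ we have $D_c=0$. From Eq.~(\ref{eq:YYc}) we conclude that
\begin{align}
|\sqrt D-\sqrt{D_c}|&\le C\nu,\label{eq:DDc}\\
\|\hat Y\xi\|&\le C\nu_1\|w\xi\|,\qquad\nu_1=\sqrt D+\nu .\label{eq:Yw}
\end{align}

We can now evaluate Eq.~(\ref{eq:u}). By Eq.~(\ref{eq:rho}) and the bound on $a_p$,
\[
|a_p-\sqrt{\rho(0)}|\le Cn^{-1/4}\min\{1,(1+|p|)/\sqrt n\}.
\]
Summing over $p$ gives $\|w(\Psi_0-\sqrt{\rho(0)}\chi)\|\le Cn^{-1/2}$. Equations~(\ref{eq:rotor}) and~(\ref{eq:Yw}) then imply
\[
\|u\|=\sqrt{\rho(0)D}+O(\nu_1n^{-1/2}).
\]
For the overlap, split $\Psi_0=\Psi_<+\Psi_>$ at $|p|=n^{1/4}$. Then $\|\Psi_<\|\le Cn^{-1/8}$, $\|w\Psi_0\|\le Cn^{-1/4}$ and $\|w\Psi_>\|\le Cn^{-3/8}$. Since $1+\hat Y$ is unitary, $\|\hat Y^\dagger\xi\|=\|\hat Y\xi\|$, and therefore
\[
|\langle\Psi_0|\hat Y\Psi_0\rangle|\le\|\Psi_<\|\|\hat Y\Psi_0\|+\|\hat Y\Psi_>\|\le C\nu_1n^{-3/8}.
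\]
Collecting these estimates, we arrive at
\begin{equation}
\label{eq:main1}
|1-F(t)-\rho(0)D(t)|\le \frac{C}{n^{3/4}}\big[D(t)+(g+g^2t)^2\big].
\end{equation}
This is our first main result. It holds for all $t\ge0$ under the sole assumption~(\ref{eq:hyp}), whether or not the spectrum is degenerate. Since $\rho(0)$ is of order $n^{-1/2}$, it determines the leading term of $1-F$ whenever $g$ and $g^2t$ stay bounded.

\section{Fidelity at strong tunneling and long times}
\label{sect:long}

When $g$ or $g^2t$ is large, the perturbation affects many Fock states. As we shall see, their number and their total probability are of the order of
\begin{equation}
\Lambda=g\sqrt{1+t},\qquad\eta=\Lambda/\sqrt n .
\end{equation}
To describe them we construct approximate eigenstates of $\hat h$ by the classical Riccati expansion for Hill's equation~\cite{Magnus}, keeping track of the dependence on $g$.

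Consider values of $p$ such that, for some $c>0$,
\begin{equation}
\label{eq:Q}
|2p+k|\ge c(1+|p|)\ \ (|k|\le4),\qquad cg\le1+|p| ,
\end{equation}
where $k$ is an integer. Constants may depend on $c$ until Eq.~(\ref{eq:Yq}). For a periodic function $\Sigma(\theta)$,
\[
\hat h\,\rme^{\rmi p\theta+\Sigma}=\big(p^2+{\cal L}\Sigma+W-\Sigma'^2\big)\rme^{\rmi p\theta+\Sigma},
\]
where ${\cal L}=-2\rmi p\,\partial_\theta-\partial_\theta^2$ multiplies $\rme^{\rmi k\theta}$ by $k(2p+k)$. We take $\Sigma=\Sigma_1+\Sigma_2$, with both terms of zero mean, and require ${\cal L}\Sigma_1=-W$ and ${\cal L}\Sigma_2=\Sigma_1'^2+\lambda_p$. Denoting the angular average by $\langle\cdot\rangle_\theta$, this gives
\begin{align}
\Sigma_1&=\sum_{r=\pm1,\pm2}\frac{g_{|r|}\,\rme^{\rmi r\theta}}{r(2p+r)},\\
\lambda_p&=-\langle\Sigma_1'^2\rangle_\theta=\sum_{r=1,2}\frac{2g_r^2}{4p^2-r^2}.
\end{align}
The functions $\Sigma_1$ and $\Sigma_2$ are trigonometric polynomials of degree at most four, of sizes $O(gw)$ and $O(g^2w^3)$, where now $w=(1+|p|)^{-1}$. The state $\rme^{\Sigma}|p\rangle$ therefore has energy $p^2+\lambda_p$, up to the remainder $-2\Sigma_1'\Sigma_2'-\Sigma_2'^2=O(g^3w^4)$.

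To pass to superpositions, suppose that $\hat B|p\rangle=b_p(\theta)|p\rangle$, where $b_p$ and its first two derivatives are bounded by $\beta_p$. The $k$th Fourier coefficient of $b_p$ is at most $2\beta_p/(1+k^2)$. Summing over $k$ gives $\|\hat B\xi\|\le C\|\beta_{\hat P}\xi\|$.

We apply this to $\hat\Omega|p\rangle=\rme^{\Sigma}|p\rangle$, to $\hat\Omega_1|p\rangle=\Sigma_1|p\rangle$, and to the remainder in Eq.~(\ref{eq:duh}). For $\xi$ supported where Eq.~(\ref{eq:Q}) holds, we obtain
\begin{align}
\|(\hat\Omega-1)\xi\|&\le Cg\|w\xi\|,\label{eq:O1}\\
\|(\hat\Omega-1-\hat\Omega_1)\xi\|&\le Cg^2\|w\xi\|,\label{eq:O2}\\
\|(\rme^{-\rmi\hat ht}\hat\Omega-\hat\Omega\rme^{-\rmi(\hat P^2+\hat\lambda)t})\xi\|&\le Cg^3t\|w^4\xi\|,\label{eq:O3}
\end{align}
where $\hat\lambda|p\rangle=\lambda_p|p\rangle$. Since $|\lambda_p|\le Cg^2w^2$, Eqs.~(\ref{eq:O1}) and~(\ref{eq:O3}) imply
\begin{equation}
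\label{eq:Yq}
\|\hat Y\xi\|\le C\|(gw+g^2tw^2)\xi\| .
\end{equation}

Condition~(\ref{eq:Q}) holds with $c=1/2$ for all $|p|\ge4+\Lambda$. Using $\|\hat Y\|\le2$ for the remaining states, we have for arbitrary $\xi$
\begin{equation}
\label{eq:tail}
\|\hat Y\xi\|\le C\|\min\{1,(4+\Lambda)w\}\,\xi\| .
\end{equation}
In particular $\|\hat Y\Psi_0\|^2\le C(1+\Lambda)/\sqrt n$. For bounded $\eta$ the error in Eq.~(\ref{eq:rotor}) is $O(\Lambda/n)$. Hence
\begin{equation}
\label{eq:global}
1-F(t)\le C\,\frac{1+g\sqrt{1+t}}{\sqrt n}
\end{equation}
at all times, the case $\eta>1$ being trivial.

We now let $n\to\infty$, allowing all parameters and $t$ to depend on $n$. We assume that $\Lambda\to\infty$, that $\eta$ stays bounded (say $\eta\le K$), and that
\begin{equation}
\label{eq:NR}
t\to\infty,\quad\text{or}\quad g|\sin kt|\to\infty\ \text{ for each }k=1,2,\dots
\end{equation}
This condition excludes the echo resonances~\cite{PZ} at rational values of $t/\pi$. It holds in the window $1/g\ll t\ll1$.

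Fix a small $\varepsilon>0$. Let $0\le\zeta\le1$ be a smooth function of $p/\Lambda$ that equals one for $2\varepsilon\le|p|/\Lambda\le1/\varepsilon$ and vanishes outside the zone $\varepsilon\le|p|/\Lambda\le2/\varepsilon$. Put $\xi=\zeta(\hat P/\Lambda)\Psi_0$. By Eqs.~(\ref{eq:rotor}) and~(\ref{eq:tail}), for large $n$,
\begin{equation}
\label{eq:cut}
\|u\|\le C\sqrt\eta,\qquad\|u-\hat Y\xi\|\le C\sqrt{\varepsilon\eta},
\end{equation}
with $C$ independent of $\varepsilon$. Below, $C_\varepsilon$ and $O_\varepsilon$ indicate constants that also depend on $\varepsilon$.

In the zone, Eq.~(\ref{eq:Q}) holds with $c=\varepsilon$, and $\|\xi\|=O_\varepsilon(\sqrt\eta)$. There we have $g^3tw^4=O_\varepsilon(1/\Lambda)$, $\lambda_pt=g^2t/(2p^2)+O_\varepsilon(\Lambda^{-2})$, and $\Sigma=\rmi G(\theta)/p+O_\varepsilon(1/\Lambda)$ together with its $\theta$ derivatives, where
\begin{equation}
G(\theta)=g_1\sin\theta+\tfrac12g_2\sin2\theta .
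\end{equation}
Let $c_k(p)$ be the Fourier coefficients of $\rme^{\rmi G(\theta)/p}$. They obey $|c_k|+\Lambda|\partial_pc_k|\le C_\varepsilon(1+|k|)^{-3}$. On vectors supported in the zone,
\begin{equation}
\label{eq:Ock}
\hat\Omega=\sum_k\rme^{\rmi k\theta}c_k(\hat P)+O_\varepsilon(1/\Lambda).
\end{equation}

On slowly modulated coherent states the shift $\rme^{\rmi k\theta}$ acts as the number $\rme^{\rmi k\phi}$. Indeed, let $b(p)$ be supported in the zone with $|b|+\Lambda|b'|\le1$. By Eq.~(\ref{eq:rho}), neighboring values of $b(p)a_p$ differ by $O_\varepsilon(n^{-1/4}/\Lambda)$, and there are $O_\varepsilon(\Lambda)$ of them. Thus
\begin{equation}
\label{eq:shift}
\|(\rme^{\rmi k\theta}-\rme^{\rmi k\phi})b(\hat P)\Psi_0\|\le C_\varepsilon|k|\sqrt\eta/\Lambda .
\end{equation}
For $\xi'=\rme^{-\rmi G(\phi)/\hat P}\xi$, Eqs.~(\ref{eq:Ock}) and~(\ref{eq:shift}) give $\hat\Omega\xi'=\xi+O_\varepsilon(\sqrt\eta/\Lambda)$. We evolve $\hat\Omega\xi'$ with Eq.~(\ref{eq:O3}), insert Eq.~(\ref{eq:Ock}), and use
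\[
\rme^{\rmi\hat P^2t}\rme^{\rmi k\theta}\rme^{-\rmi\hat P^2t}=\rme^{\rmi(2k\hat P-k^2)t}\rme^{\rmi k\theta}.
\]
A second application of Eq.~(\ref{eq:shift}) yields
\begin{equation}
\label{eq:m}
(1+\hat Y)\xi=m(\hat P)\xi+O_\varepsilon(\sqrt\eta/\Lambda),
\end{equation}
where
\[
m(p)=\rme^{-\rmi g^2t/2p^2-\rmi G(\phi)/p}\sum_kc_k(p)\,\rme^{\rmi k\phi+\rmi(2kp-k^2)t}.
\]
The term with $k=0$ is
\begin{equation}
\label{eq:M}
M(p)=\rme^{-\rmi g^2t/2p^2}\,\big\langle\rme^{\rmi[G(\theta)-G(\phi)]/p}\big\rangle_\theta .
\end{equation}

By unitarity $\|\hat Y\xi\|^2=-2\Re\langle\xi|\hat Y\xi\rangle$. So Eq.~(\ref{eq:m}) expresses both $\|\hat Y\xi\|^2$ and $\langle\Psi_0|\hat Y\xi\rangle$ through the sums $\sum_pa_p^2\zeta^j(1-m)$, with $j=2$ and $j=1$ respectively. In them we may replace $a_p^2$ by $\rho(p)$ at a cost $o(\eta)$. A term with $k\neq0$ then contributes at most
\[
\frac{C_\varepsilon\eta}{(1+|k|)^{3}}\min\Big\{\frac g\Lambda,\frac1{\Lambda|\sin kt|}\Big\}.
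\]
The first bound holds because $c_k$ is also a Fourier coefficient of $\rme^{\rmi G/p}-1$. The second follows from summation by parts, since partial sums of $\rme^{2\rmi kpt}$ are bounded by $1/|\sin kt|$. By Eq.~(\ref{eq:NR}) and dominated convergence in $k$, these terms add up to $o(\eta)$. The remaining sums differ from the corresponding integrals by $O_\varepsilon(\eta/\Lambda)$. With Eqs.~(\ref{eq:u}) and~(\ref{eq:cut}) we obtain
\begin{align}
1-F={}&2\Re\!\int\!\rho\,\zeta^2(1-M)\,\rmd p-\Big|\!\int\!\rho\,\zeta(1-M)\,\rmd p\Big|^2\nonumber\\
&+O(\sqrt\varepsilon\,\eta)+o(\eta).
\label{eq:almost}
\end{align}

Finally we remove the cutoff. As $M$ is an average of phase factors whose phases are $O(\Lambda/|p|)$ for $|p|\ge\Lambda$,
\begin{equation}
\label{eq:Mbound}
|1-M|^2\le2\Re(1-M)\le C\min\{1,\Lambda^2/p^2\}.
\end{equation}
Setting $\zeta=1$ therefore changes the first term of Eq.~(\ref{eq:almost}) by $O(\varepsilon\eta)$. By the Cauchy-Schwarz inequality it changes the second by $O(\sqrt\varepsilon\,\eta)$. Using $2\Re z-|z|^2=1-|1-z|^2$ and letting $\varepsilon\to0$ after $n\to\infty$, we find
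\begin{equation}
\label{eq:main2}
F(t)=\Big|\int_{-\infty}^{\infty}\rho(p)M(p)\,\rmd p\,\Big|^2+o(\eta).
\end{equation}
This is our second main result. The error is small compared with $\eta$, so the formula captures $1-F$ even when it tends to zero.

The two factors of $M$ correspond to the second-order dephasing and to the plateau in the semiclassical theory of Ref.~\cite{PZ}. Equation~(\ref{eq:main2}) shows that their product can be integrated through the singularity at $p=0$. For the applications, note that $\rho$ and $M$ enter the last step only through their values in the zone, the bound $\rho\le C/\sqrt n$, and Eq.~(\ref{eq:Mbound}). With the same error we may thus drop the first factor of $M$ if $t\to0$, drop the second if $t\to\infty$, and set $p_0=0$ if $p_0=o(\sqrt n)$.

\section{Scaling properties of the freeze and of its decay}
\label{sect:scaling}

We begin with the regime of Ref.~\cite{BES}. Let $g\le1$, and let $\Delta\epsilon$ stay a fixed distance away from the integers; the constants may now depend on that distance. Then Eq.~(\ref{eq:Q}) holds for every $p$. We write $\hat Y=\hat Y\hat\Omega-\hat Y(\hat\Omega-1)$. By Eqs.~(\ref{eq:O1}) and~(\ref{eq:Yq}), the last term contributes $O(g\nu)$ when applied to $\chi$. Evaluating the first with Eqs.~(\ref{eq:O2}) and~(\ref{eq:O3}), we get $\sqrt D=\|y\|+O(g\nu)$, where
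\begin{equation}
\label{eq:y}
y_p=\rme^{-\rmi\lambda_pt}-1+\sum_{r=\pm1,\pm2}g_{|r|}\rme^{\rmi r\phi}\,\frac{\rme^{\rmi\omega_rt}-1}{\omega_r}
\end{equation}
and $\omega_r=r(2p-r)$.

The term $\rme^{-\rmi\lambda_pt}-1$ has norm $O(g^2t)$ and is negligible for $t\ll1/g$. We define $F_{\rm Fr}$ as the average of $F$ over $0\le t\le T$, with $1\ll T\ll1/g$. The frequencies $\omega_r$ and $\omega_r-\omega_s=(r-s)(2p-r-s)$, $r\ne s$, are bounded away from zero. Hence the average of $D$ is
\[
\sum_p\Big[\Big|\sum_r\frac{g_{|r|}\rme^{\rmi r\phi}}{\omega_r}\Big|^2+\sum_r\frac{g_{|r|}^2}{\omega_r^2}\Big]+O\Big(\frac{g^2}T+g^3T\Big).
\]
The partial fraction expansion of the cotangent gives
\begin{align*}
\sum_p\frac1{\omega_r^2}&=\frac{\pi^2}{4r^2\sin^2\pi(\mu_*+r/2)},\\
\sum_p\frac1{\omega_r\omega_s}&=\pi\,\frac{\cot\pi(\mu_*+s/2)-\cot\pi(\mu_*+r/2)}{2rs(r-s)} .
\end{align*}
The second sum is odd under $(r,s)\to(-r,-s)$, while its coefficient $g_{|r|}g_{|s|}\cos(r-s)\phi$ is even. All cross terms therefore cancel, and Eq.~(\ref{eq:main1}) yields
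\begin{align}
1-F_{\rm Fr}\simeq{}&\frac{\sqrt2\,\pi^{3/2}}{4}\,\rme^{-2p_0^2/n}\nonumber\\
&\times\Big[\frac{J_1^2n^{3/2}}{\cos^2\pi\mu_*}+\frac{J_2^2n^{7/2}}{64\sin^2\pi\mu_*}\Big],
\label{eq:weak}
\end{align}
with relative error $O(n^{-1/4}+1/T+gT)$.

This proves the law of Ref.~\cite{BES} and gives its full dependence on the detuning and on the imbalance. The leading term is independent of $\phi$, and the two tunneling processes contribute equally at $n=8(J_1/J_2)|\tan\pi\mu_*|$. For $1/g\ll t\ll1/g^2$ the term $\rme^{-\rmi\lambda_pt}-1$ dominates Eq.~(\ref{eq:y}), and $1-F\simeq\rho(0)\,t^2\sum_p\lambda_p^2$. The freeze thus ends at $t\sim1/g$.

The poles of Eq.~(\ref{eq:weak}) are the peaks found in Ref.~\cite{BES}. By Eq.~(\ref{eq:global}) the fidelity does not collapse there. Equations~(\ref{eq:DDc}) and~(\ref{eq:main1}) give the line shape: for $\nu\le1$ and any detuning,
\begin{equation}
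1-F(t)=\rho(0)\big[D_c(t)+O(\nu+n^{-1/4})\big],
\end{equation}
with $D_c$ from Eq.~(\ref{eq:Dc}). At an exact degeneracy this becomes
\begin{equation}
\label{eq:rabi}
1-F(t)\simeq8\sqrt{\frac2{\pi n}}\;\rme^{-2p_0^2/n}\sin^2\frac{g_rt}2 ,
\end{equation}
where $r=1$ for half-integer $\mu_*$ and $r=2$ for integer $\mu_*$. The amplitude is independent of the tunneling, and the frequency measures $J_r$ directly. For $r=2$, a full period lies within the range $\nu\ll1$ if $g_1^2\ll g_2\ll1$. A restriction of this kind is to be expected, since two successive one-particle jumps connect the same pair of states.

We turn to strong tunneling, $g\gg1$. In the window $1/g\ll t\ll1$, Eq.~(\ref{eq:main2}) becomes independent of time. The fidelity is again frozen, at the value
\begin{equation}
\label{eq:plateau}
F_{\rm Fr}=\Big|\int\rho(p)\big\langle\rme^{\rmi[G(\theta)-G(\phi)]/p}\big\rangle_\theta\,\rmd p\Big|^2+o\Big(\frac g{\sqrt n}\Big).
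\end{equation}
Write the integral as $1-z$. For $g\ll\sqrt n$ we have $|z|=O(\eta\ln(1/\eta))$, so $|z|^2$ is negligible. To compute $2\Re z$ we rescale $p$ by $g$, apply dominated convergence, and use $\int[1-\cos(a/p)]\,\rmd p=\pi|a|$. The result is
\begin{equation}
\label{eq:strong}
1-F_{\rm Fr}\simeq2\pi\rho(0)\,\big\langle|G(\theta)-G(\phi)|\big\rangle_\theta .
\end{equation}
The average is at least as large as the Fourier coefficients $g_1/2$ and $g_2/4$, so the relative error tends to zero. For $p_0=0$ and a single tunneling term, with $|r\phi|\le\pi/2$, Eq.~(\ref{eq:strong}) reads
\begin{equation}
1-F_{\rm Fr}\simeq \kappa_r\sqrt{\frac2\pi}\,J_rn^{r-1/2}\,(\cos r\phi+r\phi\sin r\phi),
\end{equation}
with $\kappa_1=2$ and $\kappa_2=1/4$.

The exponents $3/2$ and $7/2$ of linear response are thus replaced by $1/2$ and $3/2$. The loss of fidelity is now linear in the tunneling, it depends on the phase, and it has no peaks as a function of the detuning. For $g\sim\sqrt n$, Eq.~(\ref{eq:plateau}) gives a loss of order one. At fixed $g_1/g_2$, its integral tends to zero as $g/\sqrt n$ grows, by the Riemann-Lebesgue lemma applied to the distribution of $G(\theta)/g$.

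Lastly we consider the decay after the freeze. Let $p_0=o(\sqrt n)$, $t\gg\max\{1,g^{-2}\}$ and $g^2t=O(n)$. In Eq.~(\ref{eq:main2}) we may take $p_0=0$ and $M=\rme^{-\rmi g^2t/2p^2}$. The standard integral
\[
\sqrt{\frac2{\pi n}}\int\rme^{-2p^2/n-s/p^2}\,\rmd p=\rme^{-\sqrt{8s/n}},\qquad\Re s\ge0,
\]
evaluated at $s=\rmi g^2t/2$, gives
\begin{equation}
\label{eq:stretched}
F(t)=\rme^{-\sqrt{t/t_*}}+o\big(\sqrt{t/t_*}\,\big),\qquad t_*=\frac n{8g^2}.
\end{equation}
Restoring the units,
\begin{equation}
\label{eq:tstar}
\frac{\hbar U}{t_*}\simeq2J_1^2\,n+\frac{J_2^2\,n^3}8 .
\end{equation}

If both $g$ and $p_0$ are $o(\sqrt n)$, the stretched exponential describes the whole curve. For every fixed $A$,
\begin{equation}
\sup_{0\le t\le At_*}\big|F(t)-\rme^{-\sqrt{t/t_*}}\big|\to0 .
\end{equation}
To see this, take any sequence along which $t/t_*$ converges. If the limit is zero, both terms tend to one by Eq.~(\ref{eq:global}). Otherwise $t$ and $g^2t$ diverge, and Eq.~(\ref{eq:stretched}) applies.

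The origin of this law is that the level shifts $g^2/2p^2$, with $p$ Gaussian and centered, follow the L\'evy stable distribution of index $1/2$~\cite{Feller}. Heavy tails of this kind are known to produce stretched exponentials in survival probabilities~\cite{Sela}. Here they arise because the packet covers the resonance, and they replace the Gaussian decay found away from it~\cite{PZ}.

\section{Summary and outlook}
\label{sect:concl}

We have determined the fidelity of a nearly balanced coherent state from the freeze to its decay, to all orders in the one- and two-particle tunneling. The relevant couplings are $g_1\simeq J_1n/2U$ and $g_2\simeq J_2n^2/8U$. Table~\ref{tab} lists the regimes. The law of Ref.~\cite{BES} is its first row, and requires $n\ll U/J_1$ and $n\ll\sqrt{U/J_2}$.

\begin{table}[t]
\caption{Loss of fidelity, with $t$ in units of $\hbar/U$. The first two rows assume a non-degenerate spectrum, and the first refers to the time average. The last assumes $p_0=o(\sqrt n)$.}
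\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Coupling & Time & $1-F$\\
\hline
$g\ll1$ & $1\ll t\ll1/g$ & $\sim g^2/\sqrt n$\\
$g\ll1$ & $1/g\ll t\ll1/g^2$ & $\sim g^4t^2/\sqrt n$\\
$g\sim1$ & $t\sim1$ & $\rho(0)D(t)$\\
$1\ll g\ll\sqrt n$ & $1/g\ll t\ll1$ & $\sim g/\sqrt n$\\
$g\ll\sqrt n$ & $\max\{1,g^{-2}\}\ll t\lesssim t_*$ & $1-\rme^{-\sqrt{t/t_*}}$
\end{tabular}
\end{ruledtabular}
\end{table}

Two-particle exchange can be identified in two further ways. One is the frequency of the oscillation~(\ref{eq:rabi}) at integer $\mu_*$. The other is the decay rate~(\ref{eq:tstar}), which changes from linear to cubic growth at $n=4J_1/J_2$. The latter gives a signal of order one. It is also insensitive to the parity of $n$, whereas adding a single atom interchanges the two denominators in Eq.~(\ref{eq:weak}).

For the ${}^{87}$Rb estimates of Ref.~\cite{BES}, $n=1500$ and $J_1/U\sim10^{-4}$ to $10^{-3}$, the coupling $g_1$ lies between $0.075$ and $0.75$. Such an experiment would be at the edge of linear response, where Eq.~(\ref{eq:main1}) is the appropriate description. The value $J_2/U\sim10^{-11}$ quoted there remains too small for either probe.

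Our results are asymptotic in $n$, and we have not obtained a rate for the error in Eq.~(\ref{eq:main2}). That formula also leaves out the echo resonances excluded by Eq.~(\ref{eq:NR}), although Eq.~(\ref{eq:m}) remains valid at them. Couplings $g\gg\sqrt n$, times $t\gg t_*$, where recurrences eventually appear, and particle losses require a separate analysis.

\end{document}
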